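\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{The limiting amplitude principle for the Schr\"odinger equation with nonlinear absorption, and the selection of nonlinear Bessel beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $i\partial_tu+\Delta u+\lambda|u|^\alpha u=e^{-it}f$ in $\R^d$, $d\ge2$, with $\im\lambda>\frac{\alpha|\re\lambda|}{2\sqrt{\alpha+1}}$. The initial datum is a Herglotz wave with smooth density plus an arbitrary $L^2$ function, and neither smallness nor symmetry is assumed. For $\alpha>\frac2{d-1}$ we prove that $e^{it}u(t)$ converges to the unique solution of the nonlinear Helmholtz equation with the same incoming wave. This range of $\alpha$ is sharp. For $d=2$ the results solve the selection problem for Bessel beams under pure $M$-photon absorption: the law inferred numerically by Porras and Ruiz-Jim\'enez holds for every $M\ge3$, while for $M=2$ the beam is extinguished.
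\end{abstract}

\section{Introduction}
\textbf{Background and earlier work.} This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta u+\lambda|u|^\alpha u=e^{-it}f(x),& t>0,\ x\in\R^d,\\
u(0)=H_g+\phi,
\end{cases}
\end{equation}
where $d\ge2$, $\alpha>0$, $\im\lambda>0$, $f\in C_c^\infty(\R^d)$, $\phi\in L^2(\R^d)$, and
\[
H_g(x)=\int_{\Sp}e^{ix\cdot\omega}g(\omega)\,d\omega,\qquad \Sp=S^{d-1},
\]
is a Herglotz wave. In optics $d=2$, $f=0$, $t$ is the propagation distance, and the choice $\lambda=i$, $\alpha=2M-2$ describes $M$-photon absorption. The basic Herglotz waves are then the Bessel beams $AJ_m(r)e^{im\varphi}$. They have infinite mass and travel without diffraction in a linear medium. A time-harmonic solution $e^{-it}U(x)$ of the equation in (\ref{NLS}) satisfies
\begin{equation}\label{Helm}
\Delta U+U+\lambda|U|^\alpha U=f .
\end{equation}
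It has the same incoming part as $H_g$ if the Sommerfeld condition
\begin{equation}\label{Som}
\lim_{R\to\infty}\frac1R\int_{|x|<R}|(\partial_r-i)(U-H_g)|^2dx=0
\end{equation}
holds. For linear equations, the convergence of $e^{it}u(t)$ to such a $U$ is the classical limiting amplitude principle \cite{Eidus,Mor}.

Porras, Parola, Faccio, Dubietis and Di Trapani \cite{PPFDD} found that absorbing media support stationary beams whose losses are refilled by a flux from infinity. They called them nonlinear unbalanced Bessel beams, and observed experimentally that they act as attractors. The \emph{selection problem} asks which of them is produced by a given Bessel beam. From simulations, Porras and Ruiz-Jim\'enez \cite{PR} inferred that the amplitude of the inward Hankel component is conserved. Porras, Ruiz-Jim\'enez and Losada \cite{PRL} extended this law to beams of finite power. They also found that the selected state can be unstable when a strong Kerr term is added. To our knowledge, neither the attraction nor the selection law has been proved.

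The mathematical results that we know of concern the stationary problem. Guti\'errez \cite{Gut} solved it for small Herglotz waves and a cubic nonlinearity in dimensions $3$ and $4$. Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} treated small regular incoming data for polynomial nonlinearities with $\alpha>\frac4{d-1}$. Chen, Ev\'equoz and Weth \cite{CEW} allow large incident waves for nonlinearities that are localized in space. For a related study of dissipative waves passing through a focus, see Joly, M\'etivier and Rauch \cite{JMR}.

We prove the limiting amplitude principle for (\ref{NLS}), for data of any size and in the optimal range of $\alpha$, under the condition
\begin{equation}\label{LP}
\im\lambda>\frac{\alpha|\re\lambda|}{2\sqrt{\alpha+1}} .
\end{equation}
This condition is assumed from now on. It goes back to Liskevich and Perelmuter \cite{LiPe} and makes the nonlinearity monotone \cite{OY}. It was used in \cite{KS,LZ} to bound Galilean vector fields of large solutions. We use it in the same way for rotations and time translations.

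\medskip
\noindent\textbf{Notation and function spaces.} We write $x=r\theta$ with $\theta\in\Sp$, $B_R=\{|x|<R\}$, $\langle x\rangle=(1+r^2)^{1/2}$, and
\[
P=\Delta+1,\qquad q=\alpha+2,\qquad q'=\frac q{q-1},\qquad \delta=\frac{(d-1)\alpha}2-1 .
\]
Thus $q(d-1)/2=d+\delta$. The norms of $L^p(\R^d)$ and $L^2(\Sp)$ are $\|\cdot\|_p$ and $\|\cdot\|_\Sp$, and
\[
\|Y\|_*^2=\sup_{R\ge1}\frac1R\int_{B_R}\big(|Y|^2+|\nabla Y|^2\big)dx .
\]
One has $\|H_g\|_*\le C\|g\|_\Sp$, see \cite{AH}. For smooth $g$, stationary phase gives
\begin{equation}\label{Herg}
H_g=r^{-\frac{d-1}2}\big(e^{-ir}g_-(\theta)+e^{ir}g_+(\theta)\big)+O(r^{-\frac{d+1}2}),\qquad r\ge1,
\end{equation}
where $g_\pm(\theta)=(2\pi)^{\frac{d-1}2}e^{\mp i\pi\frac{d-1}4}g(\pm\theta)$. The expansion can be differentiated in $r$, and its constants involve finitely many derivatives of $g$. In particular $H_g\in L^q$ if $\delta>0$.

A \emph{solution} of (\ref{NLS}) is a distributional solution $u=e^{-it}(H_g+z)$ with $z\in C([0,\infty);L^2)\cap L^q_{\rm loc}([0,\infty);L^q)$. For smooth $g$ and $\alpha>\frac1{d-1}$ there is exactly one (Proposition \ref{wp}). Unless stated otherwise, the constants $c,C$ may depend on $d,\alpha,\lambda,f,g,\phi$.

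\medskip
\noindent\textbf{Main results.} The first theorem identifies the limit.

\begin{thm}\label{T1}
Let $\alpha>\frac2{d-1}$ and $g\in L^2(\Sp)$. Then (\ref{Helm})--(\ref{Som}) has a unique solution $U_g\in H^1_{\rm loc}\cap L^q_{\rm loc}$. It belongs to $L^q$, and
\begin{equation}\label{cont}
\|U_g-U_{\tilde g}\|_q^q\le C(d,\alpha,\lambda)\|g-\tilde g\|_\Sp^2 .
\end{equation}
\end{thm}

Our main result is that $U_g$ attracts every solution with the same incoming wave.

\begin{thm}\label{T2}
Let $\alpha>\frac2{d-1}$, $g\in C^\infty(\Sp)$ and $\phi\in L^2$. Then the solution of (\ref{NLS}) satisfies
\begin{equation}\label{LAP}
\lim_{t\to\infty}\|e^{it}u(t)-U_g\|_{L^2+L^q}=0 .
\end{equation}
In particular $e^{it}u(t)\to U_g$ in $L^2_{\rm loc}$. Moreover, there is $\nu=\nu(d,\alpha)>0$ such that
\begin{equation}\label{mean}
\frac1T\int_0^T\|e^{it}u(t)-U_g\|_q^q\,dt\le CT^{-\nu},\qquad T\ge1 .
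\end{equation}
\end{thm}

\begin{rem}
Let $d=2$, $f=0$ and $H_g=AJ_m(r)e^{im\varphi}$. By uniqueness $U_g=\mathcal U(r)e^{im\varphi}$, and (\ref{Som}) says that the inward Hankel component of $\mathcal U$ is $\frac A2H^{(2)}_m$. So the selection law of \cite{PR} holds for pure absorption of any order $M\ge3$, for all $A$ and $m$. The phase of the inward component is conserved as well, and the selected beam attracts all $L^2$ perturbations of the input, symmetric or not.
\end{rem}

\begin{rem}
For $g=0$, Theorem \ref{T2} is the limiting amplitude principle for a time-harmonic source of arbitrary strength. The theorem includes energy-supercritical powers. It also includes $\frac2{d-1}<\alpha<\frac4{d-1}$, where $q$ is below the Stein--Tomas exponent and the outgoing resolvent does not map $L^{q'}$ to $L^q$.
\end{rem}

Next we treat beams of finite power. They follow the family $U_g$ adiabatically.

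\begin{thm}\label{T3}
Let $\alpha>\frac2{d-1}$, $g\in C^\infty(\Sp)$ and $A\in\mathcal S(\R^d)$. Let $u^L$ be the solution with the $L^2$ datum $A(x/L)H_g(x)$, and put $g_s(\omega)=A(-2s\omega)g(\omega)$. Then for every $S>0$,
\[
\lim_{L\to\infty}\int_0^S\|e^{iLs}u^L(Ls)-U_{g_s}\|_q^q\,ds=0 .
\]
\end{thm}

Finally, the restriction on $\alpha$ cannot be relaxed.

\begin{thm}\label{T4}
Let $f=0$ and $0<\alpha\le\frac2{d-1}$.\\
(a) The only solution of (\ref{Helm}) in $H^1_{\rm loc}\cap L^q_{\rm loc}$ is $U=0$.\\
(b) If also $\alpha>\frac1{d-1}$, then $u(t)\to0$ in $L^2_{\rm loc}$ for all $g\in C^\infty(\Sp)$ and $\phi\in L^2$.
\end{thm}

\begin{rem}
Thus two-photon absorption ($d=\alpha=2$) extinguishes every Bessel beam, despite its infinite mass. For $f=0$ and $\alpha>\frac2{d-1}$ the proof gives $\int_{B_R}|U_g|^q\le CR^{2\delta/\alpha}$ for $R\ge1$, with $C$ independent of $g$. This agrees with the saturation of the amplitude reported in \cite{PR}.
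\end{rem}

\begin{rem}
Our results do not cover an additional Kerr term of lower degree than the absorption, since it destroys monotonicity. We also obtain no rate in (\ref{LAP}) beyond the averaged rate (\ref{mean}).
\end{rem}

\noindent\textbf{Strategy of the proof.} We construct $U_g$ by limiting absorption. Comparing it with its rotations yields angular regularity, and hence a far field expansion with a power rate. Cutting off the scattered wave near its front $r=2t$ then gives an approximate solution, and (\ref{mean}) follows from monotonicity.

The main difficulty is to pass from (\ref{mean}) to (\ref{LAP}). Waves scattered back by the nonlinearity at large distances might refocus at rare times. To exclude this we study $y_h(t)=v(t+h)-v(t)$, where $v=e^{it}u$. Monotonicity gives $\int_0^\infty\|y_h\|_q^q\,dt\le Ch$. This is exactly the borderline regularity that fails to control $v$ pointwise in time. It does imply, up to a logarithm, that $v$ cannot concentrate near any moving front. We use this to show that $y_h$ is essentially a free outgoing shell which is never absorbed. The bound then improves to $Ch^{1-\kappa}$, and a dyadic sum over $h$ proves (\ref{LAP}).

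\medskip
\noindent\textbf{Outline.} Section \ref{S2} contains the Cauchy theory and two linear estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}, and the remaining two theorems in Section \ref{S5}.

\section{Monotonicity and linear estimates}\label{S2}
Put $v=e^{it}u$, $H=H_g$ and $F(v)=-i\lambda|v|^\alpha v+if$. The equations (\ref{NLS}) and (\ref{Helm}) become
\begin{equation}\label{eq}
\partial_tv=iPv-F(v),\qquad iPU=F(U).
\end{equation}

\begin{lem}\label{mono}
For $z_1,z_2\in\mathbb C$ and $m=(|z_1|+|z_2|)^\alpha$,
\begin{gather*}
\re\big((F(z_1)-F(z_2))\overline{(z_1-z_2)}\big)\ge cm|z_1-z_2|^2\ge c|z_1-z_2|^q,\\
|F(z_1)-F(z_2)|\le Cm|z_1-z_2|,
\end{gather*}
where $c,C>0$ depend only on $\alpha$ and $\lambda$.
\end{lem}
\begin{proof}
We have $F'(z)w=-i\lambda\big(\frac{\alpha+2}2|z|^\alpha w+\frac\alpha2|z|^{\alpha-2}z^2\bar w\big)$. Hence
\[
\re(\bar wF'(z)w)\ge\big(\tfrac{\alpha+2}2\im\lambda-\tfrac\alpha2|\lambda|\big)|z|^\alpha|w|^2,
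\]
and the coefficient is positive by (\ref{LP}). Integrate along the segment $[z_2,z_1]$, on which the mean of $|z|^\alpha$ is comparable to $m$.
\end{proof}

We shall use two identities. Suppose that $y\in C_tL^2_x\cap L^q_{t,x}$ and $\partial_ty-iPy=G\in L^{q'}_{t,x}+L^1_tL^2_x$ on $[t_1,t_2]$. Mollification in $x$ gives
\begin{equation}\label{energy}
\|y(t_2)\|_2^2=\|y(t_1)\|_2^2+2\re\int_{t_1}^{t_2}\!\!\int G\bar y\,dx\,dt .
\end{equation}
Next, fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$, and put $\eta_R=\eta(r/R)$. If $Z\in H^1_{\rm loc}\cap L^q_{\rm loc}$ and $iPZ=G\in L^{q'}_{\rm loc}$, then testing with $\eta_RZ$ gives
\begin{equation}\label{flux}
\re\int\eta_RG\bar Z\,dx=\int\partial_r\eta_R\,\im(\bar Z\partial_rZ)\,dx .
\end{equation}

\begin{prop}\label{wp}
Let $\alpha>\frac1{d-1}$, $g\in C^\infty(\Sp)$ and $\mathcal Az=-iPz+F(H+z)$.\\
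(a) For $\varepsilon>0$ and $G\in L^2$, the equation $\varepsilon z+\mathcal Az=G$ has a solution $z\in H^1\cap L^q$.\\
(b) For every $\phi\in L^2$, (\ref{NLS}) has a unique solution $v=H+z$. Two solutions with the same $g$ satisfy
\begin{equation}\label{contr}
\|v_1(T)-v_2(T)\|_2^2+c\int_0^T\|v_1-v_2\|_q^q\,dt\le\|v_1(0)-v_2(0)\|_2^2 .
\end{equation}
(c) If $\phi\in C_c^\infty$, then $z(t)\in H^1\cap L^q$ and $\|\mathcal Az(t)\|_2\le\|\mathcal A\phi\|_2$ for all $t$, and $z$ is Lipschitz with values in $L^2$.
\end{prop}
\begin{proof}
By (\ref{Herg}), $H\in L^\infty$ and $F(H)\in L^2$. Also $|F(H+z)|\le|F(H)|+C|z|+C|z|^{\alpha+1}$. For $\sigma>0$, the map $z\mapsto\varepsilon z-\sigma\Delta z+\mathcal Az$ is bounded, continuous, monotone and coercive from the real space $H^1\cap L^q$ to its dual. By the Minty--Browder theorem it takes the value $G$ at some $z_\sigma$. Test this equation with $z_\sigma$. The real part bounds $z_\sigma$ in $L^2\cap L^q$, and the imaginary part then bounds $\nabla z_\sigma$ in $L^2$, uniformly in $\sigma$. Rellich's theorem allows us to let $\sigma\to0$, which proves (a).

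Hence $\mathcal A$, with domain $\{z\in H^1\cap L^q:\mathcal Az\in L^2\}\supset C_c^\infty$, is maximal monotone in $L^2$. The generation theorem \cite[Th\'eor\`eme 3.1]{Br} gives a solution of $\partial_tz+\mathcal Az=0$ with the properties in (c). It is locally bounded in $L^q$, because $c\|z\|_q^q\le\re\langle\mathcal Az-\mathcal A0,z\rangle$. The estimate (\ref{contr}) follows from (\ref{energy}) and Lemma \ref{mono}. It gives uniqueness, and existence for all $\phi\in L^2$ by density.
\end{proof}

\begin{lem}\label{stab}
Let $v,\tilde v\in L^q([0,T]\times\R^d)$ and $v-\tilde v\in C([0,T];L^2)$. Suppose that $v$ solves (\ref{eq}) and that $\partial_t\tilde v=iP\tilde v-F(\tilde v)+K+E$. Then
\[
\|v-\tilde v\|_{L^\infty_tL^2_x}^2+\|v-\tilde v\|_{L^q_{t,x}}^q\le C(\alpha,\lambda)\Big(\|v(0)-\tilde v(0)\|_2^2+\|K\|_{L^{q'}_{t,x}}^{q'}+\|E\|_{L^1_tL^2_x}^2\Big).
\]
\end{lem}
\begin{proof}
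Apply (\ref{energy}) to $v-\tilde v$, and use Lemma \ref{mono} and Young's inequality.
\end{proof}

The next lemma is a variant of the estimates of Agmon and H\"ormander \cite{AH}.

\begin{lem}\label{lin}
Let $Y\in H^1\cap L^q$ and $PY=G_1+G_2$. Then
\[
\|Y\|_*^2\le C(d,q)\mathcal N,\qquad \mathcal N=\|G_1\|_2\|Y\|_2+\|G_2\|_{q'}\|Y\|_q .
\]
\end{lem}
\begin{proof}
Take a finite smooth real partition $1=\chi_0(\xi)+\sum_{j\ge1}\chi_j(\xi)$, where $\chi_0$ vanishes near $\Sp$ and the other $\chi_j$ are supported in small balls centered on $\Sp$. The symbol $m_0=\langle\xi\rangle^2\chi_0^2/(1-|\xi|^2)$ is a Mikhlin multiplier, so
\[
\|\chi_0(D)Y\|_{H^1}^2=\langle m_0(D)PY,Y\rangle\le C\mathcal N .
\]
For $j\ge1$, rotate so that $\chi_j$ is supported near $(1,0,\dots,0)$. Put $Y_j=\chi_j(D)Y$ and $p(\xi')=(1-|\xi'|^2)^{1/2}$. Then $(D_1-p(D'))Y_j=m_j(D)PY$ with $m_j=-\chi_j/(\xi_1+p)\in C_c^\infty$. Since $p$ is real,
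\[
\sup_{x_1}\int|Y_j(x_1,x')|^2dx'\le2\int|m_j(D)PY|\,|Y_j|\,dx\le C\mathcal N .
\]
The same argument applies to $\nabla Y_j$. Integrate over $|x_1|<R$.
\end{proof}

Let $\Pi_N$, $N\ge1$, be the projection onto spherical harmonics of degree at most $N$. We recall the standard bounds
\begin{equation}\label{Pi}
\|\Pi_N\|_{L^1(\Sp)\to L^2(\Sp)}=\|\Pi_N\|_{L^2(\Sp)\to L^\infty(\Sp)}\le CN^{\frac{d-1}2},\qquad\|\Delta_\Sp\Pi_N\|\le CN^2 .
\end{equation}
Let $Q^{jk}_\sigma$ be the rotation by the angle $\sigma$ in the $(x_j,x_k)$-plane.

\begin{lem}\label{ang}
For $b\in L^2(\Sp)$,
\[
\|b-\Pi_Nb\|_\Sp^2\le CN\sum_{j<k}\int_0^{1/N}\|b\circ Q_\sigma^{jk}-b\|_\Sp^2\,d\sigma .
\]
\end{lem}
\begin{proof}
By orthogonality we may assume that $b$ has degree $n>N$. On such functions the self-adjoint generators $\Omega_{jk}$ of the rotations have eigenvalues $|m|\le n$, and $\sum\Omega_{jk}^2=n(n+d-2)\ge n^2$. It remains to note that
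\[
N\int_0^{1/N}|e^{im\sigma}-1|^2d\sigma\ge c\min(1,m^2/N^2)\ge cm^2/n^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
In this section and the next, $\delta>0$. We first treat smooth densities, with the quantitative information needed later.

\begin{prop}\label{far}
Let $g\in C^\infty(\Sp)$. There are a solution $U=H+W$ of (\ref{Helm}), with $W\in L^q$ and $\|W\|_*<\infty$, and a function $a\in L^2(\Sp)$ with the following properties. Put $W_\infty=r^{-\frac{d-1}2}e^{ir}a(\theta)$. For some $\mu=\mu(d,\alpha)\in(0,\frac12]$ and all $R,N\ge1$,
\begin{gather}
\|a-\Pi_Na\|_\Sp^2\le CN^{-1/q},\label{areg}\\
\frac1R\int_{B_R}\big(|W-W_\infty|^2+|\partial_rW-iW_\infty|^2\big)dx\le CR^{-2\mu},\label{ff}\\
\int_{|x|>R}\big(|W|^q+|H|^q+|f|^{q'}\big)dx\le CR^{-\mu}.\label{tail}
\end{gather}
\end{prop}
\begin{proof}
\textbf{Uniform bounds.} For $0<\varepsilon\le1$, let $W_\varepsilon\in H^1\cap L^q$ solve
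\begin{equation}\label{eps}
\varepsilon W_\varepsilon-iPW_\varepsilon+F_\varepsilon=0,\qquad F_\varepsilon=F(H+W_\varepsilon).
\end{equation}
Lemma \ref{mono} gives $\varepsilon\|W_\varepsilon\|_2^2+c\|W_\varepsilon\|_q^q\le\|F(H)\|_{q'}\|W_\varepsilon\|_q$. Together with Lemma \ref{lin}, this yields
\begin{equation}\label{ub}
\varepsilon\|W_\varepsilon\|_2^2+\|W_\varepsilon\|_q+\|F_\varepsilon\|_{q'}+\|W_\varepsilon\|_*\le C .
\end{equation}
Let $Q=Q^{jk}_\sigma$ with $0<\sigma\le1$, and $Z=W_\varepsilon-W_\varepsilon\circ Q$. Since $H\circ Q=H_{g\circ Q}$, we have $\|H-H\circ Q\|_q+\|f-f\circ Q\|_{q'}\le C\sigma$. Therefore
\[
\|F_\varepsilon\circ Q-F(H+W_\varepsilon\circ Q)\|_{q'}\le C\sigma .
\]
Subtract from (\ref{eps}) its rotation and test with $Z$. This gives $\varepsilon\|Z\|_2^2+c\|Z\|_q^q\le C\sigma\|Z\|_q$. By Lemma \ref{lin},
\[
\|Z\|_*^2\le C(\varepsilon\|Z\|_2^2+\|Z\|_q)\le C\sigma^{1/q}.
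\]
Applying Lemma \ref{ang} on each sphere, we obtain
\begin{equation}\label{high}
\frac1R\int_{B_R}\big(|(1-\Pi_N)W_\varepsilon|^2+|(1-\Pi_N)\partial_rW_\varepsilon|^2\big)dx\le CN^{-1/q}.
\end{equation}

\textbf{The low modes.} Let $V(r)=r^{\frac{d-1}2}\Pi_NW_\varepsilon(r\,\cdot)$ and $k^2=1+i\varepsilon$ with $\im k>0$. With $c_d=(d-1)(d-3)/4$,
\[
V''+k^2V=G:=r^{-2}(c_d-\Delta_\Sp)V-ir^{\frac{d-1}2}\Pi_NF_\varepsilon(r\,\cdot).
\]
Put $\beta=\min(\frac14,\frac\delta q)$. By (\ref{Pi}), (\ref{ub}) and H\"older's inequality, for $R\ge1$,
\begin{equation}\label{G}
\int_R^\infty\|G\|_\Sp\,dr\le\frac{CN^2}R+CN^{\frac{d-1}2}\int_{|x|>R}r^{-\frac{d-1}2}|F_\varepsilon|\,dx\le CN^dR^{-\beta}.
\end{equation}
Since $V,V'\in L^2(1,\infty)$, we have $V'-ikV=-\int_r^\infty e^{ik(s-r)}G(s)\,ds$. Thus
\begin{equation}\label{out}
\|V'(r)-ikV(r)\|_\Sp\le CN^dr^{-\beta},\qquad r\ge1 .
\end{equation}

\textbf{The far field.} Along a sequence $\varepsilon\to0$, $W_\varepsilon$ converges to some $W$ weakly in $H^1_{\rm loc}$ and $L^q$, and almost everywhere. Then $U=H+W$ solves (\ref{Helm}) and $\|W\|_*\le C$. The equation for $V$ and the bounds (\ref{high})--(\ref{out}) hold for $W$ with $k=1$. As $(e^{-ir}(V'+iV))'=e^{-ir}G$, there is $a_N$ such that
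\[
\|V-e^{ir}a_N\|_\Sp+\|V'-ie^{ir}a_N\|_\Sp\le CN^dr^{-\beta}.
\]
Clearly $\Pi_na_N=a_n$ for $n\le N$. Averaging in $r$ gives $\|a_N\|_\Sp\le\|W\|_*$ and, by (\ref{high}), $\|a_N-a_n\|_\Sp^2\le Cn^{-1/q}$. Hence $a_N=\Pi_Na$ for some $a$ satisfying (\ref{areg}). The left side of (\ref{ff}) is now at most $C(N^{-1/q}+N^{2d}R^{-2\beta})$. Choosing $N=\lceil R^{\beta/(2d)}\rceil$ proves (\ref{ff}) with $\mu=\beta/(4dq)$. Note that $\mu\le\min(\frac12,\delta)$.

\textbf{The tail.} By (\ref{flux}) and (\ref{ff}),
\[
\re\int\eta_RF(U)\overline W\,dx=-\|a\|_\Sp^2+O(R^{-\mu}).
\]
Subtracting this from its limit as $R\to\infty$ gives $\re\int(1-\eta_R)F(U)\overline W\,dx=O(R^{-\mu})$. By Lemma \ref{mono} and Young's inequality, $\re(F(U)\overline W)\ge c|W|^q-C(|H|^q+|f|^{q'})$. Since $\int_{|x|>R/2}(|H|^q+|f|^{q'})\le CR^{-\delta}$, we obtain (\ref{tail}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
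Let $Z$ be the difference of two solutions of (\ref{Helm})--(\ref{Som}). We have $\im(\bar Z\partial_rZ)\ge-\frac14|\partial_rZ-iZ|^2$ and $\partial_r\eta_R\le0$. So (\ref{flux}) gives
\[
c\int\eta_R|Z|^qdx\le\frac CR\int_{B_R}|\partial_rZ-iZ|^2dx\to0,
\]
which proves uniqueness. For smooth $g$, existence follows from Proposition \ref{far}.

Now let $g,\tilde g$ be smooth and $Z=U_g-U_{\tilde g}$. Put $b_-=(g-\tilde g)_-$. By (\ref{Herg}) and (\ref{ff}), there is $b_+\in L^2(\Sp)$ such that
\[
Z=r^{-\frac{d-1}2}(e^{ir}b_++e^{-ir}b_-),\qquad\partial_rZ=ir^{-\frac{d-1}2}(e^{ir}b_+-e^{-ir}b_-),
\]
up to errors of size $o(R^{1/2})$ in $L^2(B_R)$. Letting $R\to\infty$ in (\ref{flux}) gives $c\|Z\|_q^q+\|b_+\|_\Sp^2\le\|b_-\|_\Sp^2$, and hence (\ref{cont}). Apply Lemma \ref{lin} to $\eta_RZ$, with $G_1=2\partial_r\eta_R\,\partial_rZ+Z\Delta\eta_R$, and let $R\to\infty$. We get
\[
\|Z\|_*^2\le C(d,\alpha,\lambda)\big(\|g-\tilde g\|_\Sp^2+\|F(U_g)-F(U_{\tilde g})\|_{q'}\|Z\|_q\big).
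\]
Therefore, if smooth $g_n$ converge to $g$ in $L^2(\Sp)$, then $U_{g_n}$ converges in $L^q$ and in $\|\cdot\|_*$. Since also $\|H_{g_n}-H_g\|_*\to0$, the limit satisfies (\ref{Helm}), (\ref{Som}) and (\ref{cont}).
\end{proof}

\section{The proof of Theorem \ref{T2}}\label{S4}
Let $v=H+z$ be the solution, and let $U,W,a,\mu$ be as in Proposition \ref{far}. We first prove convergence in the mean, then estimate time differences of $v$, and finally deduce (\ref{LAP}).

\subsection{Convergence in the mean}
Let $\zeta\in C^\infty(\R)$ vanish on $(-\infty,0]$ and be bounded together with its derivatives. For $\ell\ge1$ put $\chi(t,x)=\zeta((2t-\langle x\rangle)/\ell)$. Then
\begin{equation}\label{cut}
(\partial_t-iP)(\chi W)=-\chi F(U)+E,\qquad E=\frac{2i\zeta'}\ell\Big(\frac r{\langle x\rangle}\partial_rW-iW\Big)-iW\Delta\chi .
\end{equation}
Let $T\ge1$ and $0\le t\le T$. Then $E(t)$ is supported in $B_{2T}$, and
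\[
|E|\le C\ell^{-1}|\partial_rW-iW|+C\ell^{-1}\langle x\rangle^{-1}(|W|+|\partial_rW|)+C\ell^{-2}|W| .
\]
By (\ref{ff}) and $\|W\|_*<\infty$,
\begin{equation}\label{Ebd}
\|E(t)\|_2\le C_\zeta\big(\ell^{-1}T^{\frac12-\mu}+\ell^{-2}T^{\frac12}\big).
\end{equation}

\begin{prop}\label{pm}
Let $\nu=\mu/2$. For all $T\ge1$,
\begin{equation}\label{M}
\|z(T)-\mathbf 1_{B_{2T}}W_\infty\|_2^2+\int_0^T\|v-U\|_q^q\,dt\le CT^{1-\nu}.
\end{equation}
\end{prop}
\begin{proof}
Take $0\le\zeta\le1$ with $\zeta=1$ on $[1,\infty)$, and $\ell=T^{1-\nu}$. We apply Lemma \ref{stab} to $\tilde v=H+\chi W$. Here $K=F(\tilde v)-\chi F(U)$ and $v(0)-\tilde v(0)=\phi$. By (\ref{Ebd}), $\|E\|^2_{L^1_tL^2_x}\le CT^{1-\mu}$.

Both $K$ and $\tilde v-U$ vanish where $\chi=1$, in particular where $t\ge2\ell$ and $|x|\le t$. Everywhere we have $|K|^{q'}+|\tilde v-U|^q\le C(|W|^q+|H|^q+|f|^{q'})$. By (\ref{tail}),
\[
\int_0^T\big(\|K\|_{q'}^{q'}+\|\tilde v-U\|_q^q\big)dt\le C(\ell+T^{1-\mu}).
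\]
Finally, (\ref{ff}) gives $\|\chi(T)W-\mathbf 1_{B_{2T}}W_\infty\|_2^2\le C(T^{1-2\mu}+\ell)$.
\end{proof}

This proves (\ref{mean}).

\subsection{Estimates for time differences}
For $h>0$ put $y_h(t)=v(t+h)-v(t)$. Since $v(\cdot+h)$ is also a solution, (\ref{contr}) gives
\begin{equation}\label{lag0}
\sup_{t\ge0}\|y_h(t)\|_2^2+\int_0^\infty\|y_h\|_q^q\,dt\le C\|z(h)-\phi\|_2^2 .
\end{equation}
By (\ref{M}), the right side is at most $Ch$ for $h\ge1$. Also $\int_0^T\|v\|_q^q\,dt\le CT$ for $T\ge1$. The next lemma follows from these two bounds, as in the proof of the classical embedding $\dot B^{1/q}_{q,\infty}(\R)\subset BMO$.

\begin{lem}\label{slab}
Let $T\ge2$ and $L\ge1$. For every measurable $\tau:\R^d\to[0,T]$,
\[
\int_{\R^d}\int_{\tau(x)}^{\tau(x)+L}|v(t,x)|^q\,dt\,dx\le CL(\log T)^q,
\]
where $C$ is independent of $T$, $L$ and $\tau$.
\end{lem}
\begin{proof}
Denote the left side by $I(L)^q$. By (\ref{lag0}), the $L^q$ norm of $v$ on the next slab $\{\tau+L\le t\le\tau+2L\}$ is at least $I(L)-CL^{1/q}$. Hence $I(2L)\ge2^{1/q}(I(L)-CL^{1/q})$, that is,
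\[
L^{-1/q}I(L)\le(2L)^{-1/q}I(2L)+C .
\]
Iterate $n$ times, where $n\ge0$ is the least integer with $2^nL\ge T$. Then $n\le C\log T$, and $I(2^nL)^q\le\int_0^{2^{n+1}L}\|v\|_q^q\,dt\le C2^nL$.
\end{proof}

We now construct an outgoing shell which is almost free, and which interacts weakly with $v$ for all later times.

\begin{lem}\label{shell}
Let $N\ge1$ be an integer, $h\ge32N^2$ and $t_0=16Nh$. There is a smooth function $\psi$ on $[t_0,\infty)\times\R^d$, supported in $\{t\le r\le3t\}$, such that
\begin{gather}
\|\psi(t_0)-\mathbf 1_{\{2t_0<r<2t_0+2h\}}W_\infty\|_2^2\le ChN^{-1/q},\label{s1}\\
\int_{t_0}^\infty\|(\partial_t-iP)\psi\|_2\,dt\le C(h/N)^{1/2},\label{s2}\\
\int_{t_0}^\infty\!\!\int\big(|v(t+h)|+|v(t)|\big)^\alpha|\psi|^2\,dx\,dt\le CN^{d+2}h^{1-\delta/q}.\label{s3}
\end{gather}
\end{lem}
\begin{proof}
Fix $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-\frac12,\frac12]$. For $s\in\R$ define
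\[
w(t,s)=\int e^{iks/h-ik^2(t-t_0)/h^2}b(k)\,dk,\qquad b(k)=\frac{\vartheta(k/N)}{2\pi}\int_0^2e^{-ik\sigma}d\sigma .
\]
Then $\partial_tw=i\partial_s^2w$, and
\[
\|w(t)\|^2_{L^2(\R)}+\|w(t_0)\|_{L^1(\R)}\le Ch,\qquad\|w(t_0)-\mathbf 1_{[0,2h]}\|_{L^2(\R)}^2\le Ch/N .
\]
Put $L(t)=8Nh(1+t/h^2)$. We have $t_0\le h^2/2$, and $L(t)\le t$ for $t\ge t_0$. Using $|w|\le CN$ for $t\le h^2$, and the one-dimensional dispersive estimate for $t\ge h^2$, we get
\begin{equation}\label{w1}
|w|^2\le CN^2(1+t/h^2)^{-1}\le CN^3h/L(t).
\end{equation}
If $|s|\ge L(t)/2$, the $k$-derivative of the phase has modulus at least $|s|/(2h)$ on the support of $b$, and the second derivative is at most $|s|/h$. The derivatives of $b$ are bounded uniformly in $N$. Two integrations by parts give
\begin{equation}\label{w2}
|w|+\frac hN|\partial_sw|\le\frac{CNh^2}{s^2},\qquad|s|\ge L(t)/2 .
\end{equation}
Now set $\tilde w(t,s)=\vartheta(s/L(t))w(t,s)$ and
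\[
\psi(t,x)=r^{-\frac{d-1}2}e^{ir}\,\tilde w(t,r-2t)\,\Pi_Na(\theta).
\]
Since $\vartheta(s/L(t_0))=1$ on $[0,2h]$, the estimate (\ref{s1}) follows from (\ref{areg}).

\textbf{Proof of (\ref{s2}).} A direct computation gives
\[
r^{\frac{d-1}2}e^{-ir}(\partial_t-iP)\psi=(\partial_t\tilde w-i\partial_s^2\tilde w)\Pi_Na-ir^{-2}\tilde w\,(\Delta_\Sp-c_d)\Pi_Na .
\]
The first term is supported in $L/2\le|s|\le L$. Each of $L'/L$, $N/(hL)$ and $L^{-2}$ is at most $(h^2+t)^{-1}$. By (\ref{w2}), this term contributes at most
\[
C\int_0^\infty\frac{Nh^2L(t)^{-3/2}}{h^2+t}\,dt\le C(h/N)^{1/2}.
\]
The second term contributes at most $CN^2h^{1/2}/t_0\le C(h/N)^{1/2}$.

\textbf{Proof of (\ref{s3}).} Let $T\ge t_0$ and $L=L(2T)$. For $T\le t\le2T$, the function $\psi$ is supported in
\[
\Sigma=\{T\le t\le2T,\ |r-2t|\le L\},\qquad|\Sigma|\le CT^dL .
\]
By (\ref{Pi}) and (\ref{w1}), $|\psi|^2\le CT^{-(d-1)}N^{d+2}h/L$ there. Hence
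\[
\|\psi\|_{L^q(\Sigma)}^2\le CN^{d+2}h\,T^{-2\delta/q}L^{-\alpha/q}.
\]
Let $\tau(x)$ be the point of $[T,2T]$ nearest to $(r-L)/2$. Then $\Sigma\subset\{\tau\le t\le\tau+L\}$. Lemma \ref{slab}, applied to $\tau$ and to $\tau+h$ with $3T$ in place of $T$, gives
\[
\big\||v(\cdot+h)|+|v|\big\|_{L^q(\Sigma)}^\alpha\le CL^{\alpha/q}(\log T)^\alpha .
\]
By H\"older's inequality, the interval $[T,2T]$ contributes at most $CN^{d+2}hT^{-2\delta/q}(\log T)^\alpha$ to (\ref{s3}). Sum over $T=2^jt_0$, $j\ge0$, and use $t_0\ge h$.
\end{proof}

\begin{prop}\label{gain}
There is $\kappa>0$ such that $\int_0^\infty\|y_h\|_q^q\,dt\le Ch^{1-\kappa}$ for all $h\ge1$.
\end{prop}
\begin{proof}
Let $N,h,t_0,\psi$ be as in Lemma \ref{shell}. By (\ref{M}) at the times $t_0$ and $t_0+h$, and by (\ref{s1}),
\begin{equation}\label{early}
\int_0^{t_0}\|y_h\|_q^q\,dt+\|y_h(t_0)-\psi(t_0)\|_2^2\le C(Nh)^{1-\nu}+ChN^{-1/q}.
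\end{equation}
Put $m=(|v(t+h)|+|v(t)|)^\alpha$ and $G=F(v(t+h))-F(v(t))$. Then
\[
(\partial_t-iP)(y_h-\psi)=-G-(\partial_t-iP)\psi .
\]
By Lemma \ref{mono},
\[
\re\big(G\,\overline{(y_h-\psi)}\big)\ge cm|y_h|^2-Cm|y_h||\psi|\ge\tfrac c2|y_h|^q-Cm|\psi|^2 .
\]
Apply (\ref{energy}) to $y_h-\psi$ on $[t_0,T]$, use (\ref{s2}), (\ref{s3}) and (\ref{early}), and let $T\to\infty$. We obtain
\[
\int_0^\infty\|y_h\|_q^q\,dt\le C\big((Nh)^{1-\nu}+hN^{-1/q}+N^{d+2}h^{1-\delta/q}\big).
\]
For large $h$, choose $N=\lceil h^\gamma\rceil$ with a sufficiently small fixed $\gamma>0$. For bounded $h$, use (\ref{lag0}).
\end{proof}

\subsection{Convergence for all times}
\begin{proof}[\textbf{Proof of (\ref{LAP})}]
Let $M_h(T)=\frac1h\int_T^{T+h}v\,dt$. Since $M_{2h}(T)-M_h(T)=\frac1{2h}\int_T^{T+h}y_h\,dt$, we have
\[
\|M_{2h}(T)-M_h(T)\|_q\le e_h(T):=\Big(\frac1h\int_T^\infty\|y_h\|_q^q\,dt\Big)^{1/q}.
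\]
For fixed $T$, (\ref{mean}) shows that $M_h(T)\to U$ in $L^q$ as $h\to\infty$. So for any $\sigma>0$,
\[
\|M_\sigma(T)-U\|_q\le\sum_{j\ge0}e_{2^j\sigma}(T).
\]
Each term tends to zero as $T\to\infty$, by (\ref{lag0}). Proposition \ref{gain} gives $e_h(T)\le Ch^{-\kappa/q}$ for $h\ge1$, uniformly in $T$. Hence the sum tends to zero. Using (\ref{lag0}) once more,
\[
\limsup_{T\to\infty}\|v(T)-U\|_{L^2+L^q}\le\sup_T\|v(T)-M_\sigma(T)\|_2\le C\sup_{0<h\le\sigma}\|z(h)-\phi\|_2 .
\]
The right side tends to zero with $\sigma$. This completes the proof of Theorem \ref{T2}.
\end{proof}

\section{The proofs of Theorems \ref{T3} and \ref{T4}}\label{S5}
\subsection{Beams of finite power}
\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Let $v=e^{it}u^L$ with $L\ge1$. By Galilean invariance, the free evolution $v^0=e^{itP}v(0)$ is
\[
v^0(Ls,x)=\int_\Sp e^{ix\cdot\omega}\,(e^{i\frac sL\Delta}A)\Big(\frac xL-2s\omega\Big)g(\omega)\,d\omega .
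\]
For $0\le s\le S$ the amplitude is bounded in every $C^k(\Sp)$, uniformly in $s,x,L$. So $|v^0|\le C\langle x\rangle^{-\frac{d-1}2}$. By dominated convergence, $v^0(Ls)\to H_{g_s}$ in $L^q([0,S]\times\R^d)$.

Fix a small $\sigma>0$. Choose finitely many $s_j\in[0,S]$ and nonnegative $\zeta_j\in C_c^\infty(0,\infty)$ such that $\zeta_j(2s)=0$ for $|s-s_j|\ge\sigma$, $\sum\zeta_j\le1$, and $\sum\zeta_j(2s)=1$ on $[\sigma,S]$. Put $U_j=U_{g_{s_j}}$, $W_j=U_j-H_{g_{s_j}}$ and
\[
\tilde v=v^0+\sum_j\chi_jW_j,\qquad\chi_j=\zeta_j\Big(\frac{2t-\langle x\rangle}L\Big).
\]
Then $\tilde v(0)=v(0)$. By (\ref{cut}) and (\ref{Ebd}), Lemma \ref{stab} applies on $[0,SL]$ with
\[
K=F(\tilde v)-\sum_j\chi_jF(U_j),\qquad\|E\|_{L^1_tL^2_x}^2\le C_{\sigma,S}L^{1-2\mu}.
\]
As $L\to\infty$, $\tilde v(Ls)$ converges in $L^q_{s,x}$ and $K(Ls)$ converges in $L^{q'}_{s,x}$. The limits are
\[
\tilde U(s)=H_{g_s}+\sum_j\zeta_j(2s)W_j,\qquad\tilde K(s)=F(\tilde U(s))-\sum_j\zeta_j(2s)F(U_j).
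\]
Dividing the estimate of Lemma \ref{stab} by $L$, we find
\[
\limsup_{L\to\infty}\int_0^S\|v(Ls)-U_{g_s}\|_q^q\,ds\le C\int_0^S\big(\|\tilde K(s)\|_{q'}^{q'}+\|\tilde U(s)-U_{g_s}\|_q^q\big)ds,
\]
with $C$ independent of $\sigma$. By (\ref{Herg}) and (\ref{cont}), $H_{g_s}$ and $U_{g_s}$ depend continuously on $s$ in $L^q$. So the last integrand is bounded uniformly in $\sigma$, and its supremum over $[\sigma,S]$ tends to zero with $\sigma$. Letting $\sigma\to0$ finishes the proof.
\end{proof}

\subsection{The long-range case}
We need a local estimate of Keller--Osserman type, valid for all $\alpha>0$.

\begin{lem}\label{KO}
Let $U\in H^1_{\rm loc}\cap L^q_{\rm loc}$ satisfy $PU+\lambda|U|^\alpha U=G\in L^2$, and let $R\ge1$. Then the norm of $U$ in $H^1(B_{R/2})\cap L^q(B_{R/2})$ is bounded in terms of $d,\alpha,\lambda,R$ and $\|G\|_2$. If $G=0$, then, with $C=C(d,\alpha,\lambda)$,
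\begin{gather}
\int_{B_{R/2}}|U|^qdx\le CR^{2\delta/\alpha},\label{KO1}\\
\int_{B_{R/2}}|U|^qdx\le CR^{2\delta/q}\|U\|_{L^q(B_R)}\|U\|_{L^q(B_R\setminus B_{R/2})}.\label{KO2}
\end{gather}
\end{lem}
\begin{proof}
Let $n=2q/\alpha$, $\Gamma=\|G\|_2^2$ and
\[
X=\int\eta_R^n|U|^q,\qquad Y=\int\eta_R^n|\nabla U|^2,\qquad Z=\int\eta_R^{n-2}|U|^2 .
\]
Let $Z'$ be the part of $Z$ coming from $|x|>R/2$. Test the equation with $\eta_R^nU$. The imaginary and real parts give
\[
X\le CR^{-1}\sqrt{YZ'}+C\sqrt{\Gamma Z},\qquad Y\le Z+|\lambda|X+C\sqrt{YZ}+\sqrt{\Gamma Z}.
\]
Hence $Y\le C(Z+\Gamma)$ and $X\le C(Z+\Gamma)$. Since $n-2=2n/q$, H\"older's inequality gives $Z\le CR^{d\alpha/q}X^{2/q}$. As $q>2$, the first assertion follows. If $G=0$, then $X\le CR^{-1}\sqrt{ZZ'}$. Since $d\alpha/q-1=2\delta/q$, H\"older's inequality gives both (\ref{KO1}) and (\ref{KO2}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
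(a) If $\delta<0$, let $R\to\infty$ in (\ref{KO1}). If $\delta=0$, then (\ref{KO1}) shows that $U\in L^q$, so the right side of (\ref{KO2}) tends to zero.

(b) By (\ref{contr}) we may assume that $\phi\in C_c^\infty$. By Proposition \ref{wp}(c), $Pv+\lambda|v|^\alpha v=i\mathcal Az$ is bounded in $L^2$. Lemma \ref{KO} then shows that $v(t)$ is bounded in $H^1_{\rm loc}\cap L^q_{\rm loc}$, uniformly in $t$. It is also Lipschitz in $t$ with values in $L^2_{\rm loc}$.

Let $t_n\to\infty$. A subsequence of $v(t_n+\cdot)$ converges in $C([0,1];L^2_{\rm loc})$ and almost everywhere. The limit $v_\infty$ is a distributional solution of (\ref{eq}) with values in $H^1_{\rm loc}\cap L^q_{\rm loc}$. By (\ref{contr}), $\int_0^\infty\|v(t+h)-v(t)\|_q^q\,dt<\infty$ for every $h>0$. Thus $v_\infty$ is independent of $t$, and $v_\infty=0$ by (a). Since the sequence $t_n$ was arbitrary, $v(t)\to0$ in $L^2_{\rm loc}$.
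\end{proof}

\end{document}
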